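# The Hardy–Poincaré problem with a boundary pole: all exponents and the sharp flatness threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fall proved that on a smooth domain the quadratic Hardy–Poincaré quotient with a boundary pole has a finite threshold $\lambda^*$, and is attained exactly when $\lambda>\lambda^*$. We prove this for every exponent $1<p<\infty$, under a logarithmic flatness condition whose two constants are sharp. Beyond these constants the statement fails, even for $p=2$. There are $C^1$ domains with $\lambda^*=-\infty$, and convex $C^1$ domains with a minimizer at $\lambda^*$. These results follow from a necessary and sufficient criterion given by one linear ODE, whose potential is the mean height of the boundary.

## 1. Introduction

Let $N\ge2$, $1<p<\infty$ and $x=(x',x_N)$. An inclusion holds *near $0$* if it holds after intersection with some ball $B_r(0)$. Throughout, $\Omega\subset\mathbb R^N$ is a bounded connected open set with a tangent half-space at $0\in\partial\Omega$. That is, for every $\varepsilon>0$,
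$$\{x_N>\varepsilon|x'|\}\subset\Omega\subset\{x_N>-\varepsilon|x'|\}\quad\text{near }0.\tag{1}$$
No regularity is assumed elsewhere. We study
$$\mu_\lambda=\inf_{0\ne u\in W^{1,p}_0(\Omega)}\frac{\int_\Omega|\nabla u|^p-\lambda\int_\Omega|u|^p}{\int_\Omega|x|^{-p}|u|^p}.$$
Let $H$ be the best constant in $\int|\nabla u|^p\ge H\int|x|^{-p}|u|^p$ on $C_c^\infty(\mathbb R^N_+)$. For $p=2$ it is $N^2/4$. Put
$$\lambda^*=\sup\{\lambda:\mu_\lambda=H\}\in[-\infty,\infty).$$
By Lemma 4 below, $\Omega$ has one of three types, which we order as I < II < III.

- **Type I:** $\lambda^*=-\infty$, and $\mu_\lambda$ is attained for every $\lambda$.
- **Type II:** $\lambda^*\in\mathbb R$, and $\mu_\lambda$ is attained if and only if $\lambda>\lambda^*$.
- **Type III:** $\lambda^*\in\mathbb R$, and $\mu_\lambda$ is attained if and only if $\lambda\ge\lambda^*$.

### Previously known results

The problem is modelled on that of Brezis and Marcus [BM]. For $p=2$, Fall [F1], completing work of Fall and Musina [FM1], proved that smooth domains have type II. His proof uses an interior and an exterior ball at $0$. Under such ball conditions, Barbatis, Filippas and Tertikas [BFT] obtained quantitative versions of the inequality with sharp remainder terms. Fall and Mahmoudi [FMa] treated singularities on submanifolds of a smooth boundary, also for $p=2$.

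For general $p$ and smooth $\Omega$, Fall [F2] proved attainment for $\lambda>\lambda^*$, and a positive lower bound for $\lambda^*$ when $\Omega$ lies in a half-ball centred at $0$. His theorem leaves undecided both the finiteness of $\lambda^*$ in general and attainment at $\lambda^*$. I know of no later work settling these questions for $p\neq 2$, or determining the regularity needed for $p=2$. The results on $C^{1,\varepsilon}$ domains in [LP, DPD] concern a different weight, the distance to the whole boundary.

### New results

Let $\gamma=(N-p)/p$, let $\Sigma$ be the open upper hemisphere, and let $\vartheta\in[0,\pi/2)$ be the angle from $e_N$. By Nazarov [Na] (see also [F2, §2]),
$$H=\min_{0\neq\phi\in W_0^{1,p}(\Sigma)}\frac{\int_\Sigma(\gamma^2\phi^2+|\nabla\phi|^2)^{p/2}}{\int_\Sigma|\phi|^p}.\tag{2}$$
By Hölder's inequality, taking $L^p$ means over parallels does not increase this quotient. We may therefore fix a nonnegative minimizer $\phi=\phi(\vartheta)$. Normalize it by $\int_\Sigma\alpha=1$, where
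$$\alpha=\frac{(p-1)\,\phi^2\,(\gamma^2\phi^2+\phi'^2)^{p/2}}{\gamma^2\phi^2+(p-1)\phi'^2},\qquad\text{and set}\qquad\kappa=\frac{p(p-1)}2\,|\phi'(\pi/2)|^p .$$
Then $\kappa>0$, and $\kappa=2N/|\mathbb S^{N-1}|$ when $p=2$.

A Lipschitz function $g$, defined near $0\in\mathbb R^{N-1}$, is *admissible* if $g(0)=0$ and
$$|\nabla g(x')|\le C\,\big|\log|x'|\big|^{-\sigma}\quad\text{a.e., for some }\sigma>1.\tag{3}$$
Put $\Omega_g=\{x_N>g(x')\}$ and
$$V_g(t)=\kappa\, e^{t}\int_{\mathbb S^{N-2}}g(e^{-t}\eta)\,d\eta,\qquad
\Theta_g(t)=t\int_t^\infty V_g=\kappa\, t\int_{|x'|<e^{-t}}\frac{g(x')}{|x'|^N}\,dx'.$$
Here $\mathbb S^0$ carries counting measure.

We also assign a type to a continuous function $q$ defined for large $t$. It has type I if $z''=qz$ has no eventually positive solution. It has type III if there is an eventually positive solution that is square integrable at infinity. Otherwise it has type II.

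**Theorem 1.** *Let $N\ge2$ and $1<p<\infty$. Let $g$ be admissible, with $\Theta_g(t)\to\ell\in\mathbb R$ as $t\to\infty$.*

*(a) If $\Omega\subset\Omega_g$ near $0$, then $\operatorname{type}\Omega\ge\operatorname{type}V_g$.*

*(b) If $\Omega\supset\Omega_g$ near $0$, then $\operatorname{type}\Omega\le\operatorname{type}V_g$.*

*In particular, if $\Omega=\Omega_g$ near $0$, then $\operatorname{type}\Omega=\operatorname{type}V_g$. This type is I if $\ell<-\frac14$, II if $-\frac14<\ell<\frac34$, and III if $\ell>\frac34$.*

*If $\Theta_g$ is only bounded, then (a) holds with $V_g-t^{-2-\delta}$ in place of $V_g$, and (b) holds with $V_g+t^{-2-\delta}$, for any $0<\delta<\min(\sigma-1,\frac12)$.*

The equality of types includes the endpoints $\ell=-\frac14$ and $\ell=\frac34$. The ODE is linear for every $p$. To state the main consequence, let
$$G_\ell=\Big\{x_N>\frac{\ell}{\kappa\,|\mathbb S^{N-2}|}\,\frac{|x'|}{\log^2|x'|}\Big\}.$$

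**Corollary 2.** *Let $N\ge2$ and $1<p<\infty$.*

*(i) If $G_{3/4}\subset\Omega\subset G_{-1/4}$ near $0$, then $\lambda^*\in\mathbb R$ and $\mu_\lambda$ is attained if and only if $\lambda>\lambda^*$. This applies to every domain that is $C^{1,\varepsilon}$ near $0$ for some $\varepsilon>0$.*

*(ii) If $\Omega\supset G_\ell$ near $0$ for some $\ell<-\frac14$, then $\lambda^*=-\infty$.*

*(iii) If $\Omega\subset G_\ell$ near $0$ for some $\ell>\frac34$, then $\lambda^*\in\mathbb R$ and $\mu_{\lambda^*}=H$ is attained.*

Part (i) contains the main theorem of [F1] and settles both questions left open in [F2]. Parts (ii) and (iii) show that its constants are optimal. For $N=p=2$ the critical coefficients of $|x_1|/\log^2|x_1|$ are $-\pi/16$ and $3\pi/16$. Near $0$, each $G_\ell$ is $C^1$, and it is convex if $\ell>0$. This gives the examples announced in the abstract.

Theorem 1 sees only the spherical means of $g$. For instance, every odd admissible $g$ gives type II. The range $\sigma>1$ is optimal for this averaging principle.

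**Theorem 3.** *For $N=p=2$ there is an odd $C^1$ function $g$, satisfying (3) with $\sigma=1$, such that every $\Omega$ equal to $\Omega_g$ near $0$ has type III, although $V_g\equiv0$ has type II.*

**Method.** We slice the half-space along dilates of a hypersurface chosen to diagonalize the linearized $p$-Laplacian, as a corrector does in homogenization. Two dual convexity inequalities then give Riccati inequalities for averages over the slices. We use the classical ideas of Picone's identity [AH], Agmon's decay estimates, and the Kneser–Hille oscillation criteria [Hi]. The constant $\frac34$ occurs for logarithmic *potentials* in [FM2]. Theorem 3 uses the idea that twisting produces a Hardy inequality [EKK].

## 2. Two preliminary lemmas

Write $\mathcal N(u)=\int_\Omega|x|^{-p}|u|^p$ and $\mathcal E(u)=\int_\Omega|\nabla u|^p-H\mathcal N(u)$. The first lemma is the usual compactness argument (cf. [BM, F2]), given here under assumption (1) alone.

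**Lemma 4.** *We have $\mu_\lambda\le H$ for all $\lambda$. The infimum is attained for $\lambda>\lambda^*$ and is not attained for $\lambda<\lambda^*$. Suppose that $\lambda_n\downarrow\lambda^*\in\mathbb R$, and that there are minimizers $u_n$ for $\mu_{\lambda_n}$ with $\|u_n\|_p=1$ and $\sup_n\mathcal N(u_n)<\infty$. Then $\mu_{\lambda^*}$ is attained.*

*Proof.* Shrinking functions of $C_c^\infty(\mathbb R^N_+)$ towards $0$ and using (1) gives $\mu_\lambda\le H$.

By (1) and the shear $x\mapsto(x',x_N+\varepsilon|x'|)$, functions supported in $B_{2r}$ satisfy $\|\nabla u\|_p^p\ge H_r\mathcal N(u)$, where $H_r\to H$ as $r\to0$. With a cutoff we obtain, for all $u\in W_0^{1,p}(\Omega)$,
$$\|\nabla u\|_{L^p(B_{2r})}\ge H_r^{1/p}\big\|u/|x|\big\|_{L^p(B_r)}-C\big\|u/|x|\big\|_{L^p(B_{2r}\setminus B_r)},$$
with $C$ independent of $r$. In particular $\mathcal N(u)\le C\|\nabla u\|_p^p$.

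Suppose $u_n\rightharpoonup u$ and $\mathcal N(u_n)\to\mathcal N(u)+d$; necessarily $d\ge0$. Use the displayed inequality in $B_{2r}$, weak lower semicontinuity outside $B_{2r}$, and Rellich's theorem. Letting $n\to\infty$ and then $r\to0$ gives
$$\liminf\|\nabla u_n\|_p^p\ge\|\nabla u\|_p^p+Hd.$$
Thus $\mathcal E$ is weakly sequentially lower semicontinuous.

The function $\lambda\mapsto\mu_\lambda$ is finite, concave and nonincreasing, and it tends to $-\infty$ as $\lambda\to\infty$. So $\mu_\lambda=H$ exactly when $\lambda\le\lambda^*$. A minimizer for some $\lambda<\lambda^*$ would give $\mu_{\lambda^*}<H$, which is impossible.

If $\lambda>\lambda^*$, a minimizing sequence with $\mathcal N=1$ is bounded, and a weak limit $u$ satisfies
$$\mathcal E(u)-\lambda\|u\|_p^p\le\mu_\lambda-H<0,\qquad\mathcal N(u)\le1.$$
Hence $u\ne0$, and $u$ is a minimizer.

In the last assertion $(u_n)$ is bounded in $W_0^{1,p}(\Omega)$ and $\mathcal E(u_n)\le\lambda_n$. A weak limit satisfies $\|u\|_p=1$ and $\mathcal E(u)\le\lambda^*$, so it is a minimizer. ∎

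A *supersolution for $q$* is a positive function $\bar z\in W^{2,1}_{\rm loc}$ on a half-line $[T,\infty)$ with $\bar z''\le q\bar z$. Equivalently, $w=\bar z'/\bar z$ satisfies $w'+w^2\le q$. The following facts are essentially classical.

**Lemma 5.** *(i) If $\bar z$ is a supersolution for $q$, there is an eventually positive solution $z\le C\bar z$. In particular the type is nondecreasing in $q$.*

*(ii) Let $q$ be integrable and $m(t)=\int_t^\infty q$. If $tm(t)$ is bounded, every eventually positive solution satisfies $z'/z=O(1/t)$.*

*(iii) If $tm(t)\to\ell\in\mathbb R$, then $q$ and $q\pm t^{-2-\delta}$ have the same type for every $\delta>0$. It is I if $\ell<-\frac14$, II if $-\frac14<\ell<\frac34$, and III if $\ell>\frac34$.*

*Proof.* (i) Let $z_n$ be the solution with $z_n(n)=0$ and $z_n'(n)=-1$. The Wronskian $z_n'\bar z-z_n\bar z'$ is negative at $n$ and nondecreasing where $z_n\ge0$. So $z_n/\bar z$ is positive and decreasing on $[T,n)$. Normalize the Cauchy data at $T$ to have unit length and pass to a subsequential limit. This gives a nontrivial solution $z\ge0$ with $z/\bar z$ nonincreasing. It is positive on $(T,\infty)$.

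(ii) Put $w=z'/z$ and $\eta=t(w+m)$. Then
$$t\eta'=\eta-(\eta-tm)^2,$$
which is at most $-\eta^2/2$ when $|\eta|$ is large. So $\eta$ is bounded above. It is also bounded below, since otherwise it would blow up in finite time.

(iii) A level $c$ with $c\ne(c-\ell)^2$ is eventually crossed by $\eta$ in at most one direction. Hence $\eta$ converges, and its limit solves $c=(c-\ell)^2$. Therefore, if a positive solution exists, then $\ell\ge-\frac14$ and
$$tw\to\beta_\pm=\tfrac12\pm\sqrt{\ell+\tfrac14},\qquad z=t^{\beta_\pm+o(1)}$$
for one choice of sign.

If $\ell>-\frac14$, the function $w_0=(\ell+\frac12)/t-m$ satisfies $w_0'+w_0^2=q-(\ell+\frac14+o(1))t^{-2}$. It defines a supersolution of size $t^{1/2+o(1)}$. By (i) there is a positive solution with exponent $\beta_-$. Comparing $\beta_-$ with $-\frac12$ gives the stated types.

Finally, suppose $q$ has type II or III. Choose a positive solution $z$ with $tw\to\beta_-\le\frac12$, square integrable if the type is III. Then $\tilde w=w+\frac3\delta t^{-1-\delta}$ satisfies, for large $t$,
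$$\tilde w'+\tilde w^2=q+\tfrac3\delta\big(2\beta_--1-\delta+o(1)\big)t^{-2-\delta}\le q-2t^{-2-\delta}.$$
Also $\exp\int\tilde w$ is comparable to $z$. By (i), $q-2t^{-2-\delta}$ has the same type as $q$. This is trivially true for type I as well. Apply it to $q+t^{-2-\delta}$ and use monotonicity. ∎

## 3. Coordinates and pointwise estimates

Fix an admissible $g$ and a number $\lambda$, and write $V=V_g$. We may assume $1<\sigma\le\frac32$. Fix $0<\delta<\sigma-1$. Put $\mathbf a(X)=|X|^{p-2}X$.

### 3.1 The half-space solution

By (2), $U(y)=|y|^{-\gamma}\phi(y/|y|)$ solves $-\Delta_pU=H|y|^{-p}U^{p-1}$ in $\mathbb R^N_+$. By odd reflection and $C^1$ regularity of weak solutions [To], $\phi\in C^1(\overline\Sigma)$. By the strong maximum principle and Hopf's lemma [Va], $\phi>0$ in $\Sigma$ and $\phi'(\pi/2)<0$. Hence $\phi\simeq\pi/2-\vartheta$. Moreover, $U$ is smooth wherever $\nabla U\ne0$ in $\mathbb R^N_+$.

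Write $y=e^{-t}\theta$ with $\theta\in\Sigma$, and identify the unit vector $e_t$ with $-\theta$. For functions on the cylinder $\mathbb R\times\Sigma$, let $\nabla$ be the cylinder gradient, and set
$$Dv=\nabla v+\gamma v\,e_t,\qquad \xi=D\phi=\gamma\phi\, e_t+\phi'e_\vartheta,\qquad\rho=|\xi|^{2-p}.$$
The equation for $U$ becomes
$$\iint\mathbf a(\xi)\cdot D\psi=H\iint\phi^{p-1}\psi\quad\text{for compactly supported Lipschitz }\psi.\tag{4}$$

If $p\ne N$, then $|\xi|\simeq1$. If $p=N$, then $\gamma=0$, and integrating the equation gives
$$\sin^{N-2}\vartheta\;|\phi'|^{p-1}=H\int_0^\vartheta\phi^{p-1}\sin^{N-2},$$
so $|\xi|\simeq\vartheta^{1/(p-1)}$. Thus $\rho\simeq1$ except in the *degenerate case* $p=N\ge3$. In that case $\rho\ge c>0$, $\rho\in L^{N-1}(\Sigma)$, and $\rho$ is bounded away from the pole.

We need the weighted Poincaré inequality
$$\int_\Sigma\rho\,\Big|f-\int_\Sigma\alpha f\Big|\le C\int_\Sigma\phi\,|\nabla f|,\tag{5}$$
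valid for $f\in W^{1,1}_{\rm loc}(\Sigma)$ when the right side is finite. To prove it, let $f_0$ be the mean of $f$ on the cap $\{\vartheta<\pi/4\}$. On this cap, $\int\rho|f-f_0|$ is controlled by the Poincaré inequality, or by the Sobolev–Poincaré and Hölder inequalities in the degenerate case. Outside the cap, integrate along meridians starting in $\{\pi/8<\vartheta<\pi/4\}$. Fubini's theorem produces the weight $\pi/2-\vartheta\simeq\phi$. Finally, $f_0$ may be replaced by $\int\alpha f$, since $0\le\alpha\le C\phi^2$ and $\int\alpha=1$.

### 3.2 The slices

The derivative of $\mathbf a$ at $\xi$ is the symmetric matrix
$$\mathcal A=|\xi|^{p-2}\big(I+(p-2)|\xi|^{-2}\,\xi\otimes\xi\big).$$
Define a Lipschitz function $\chi(\vartheta)$ by
$$\chi'=-\frac{(p-2)\gamma\phi\phi'}{\gamma^2\phi^2+(p-1)\phi'^2},\qquad\chi(\pi/2)=0.$$
It vanishes if $p=2$ or $p=N$. Put
$$\tau=t+\chi,\qquad\nu=\nabla\tau=e_t+\chi'e_\vartheta,\qquad\gamma_0=\frac{\gamma}{p-1}.$$
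We have $\xi\cdot\nu=\gamma\phi|\xi|^2/(\gamma^2\phi^2+(p-1)\phi'^2)$, and therefore
$$\phi^2\mathcal A\nu=\alpha\,e_t,\qquad\phi\,\mathbf a(\xi)\cdot\nu=\gamma_0\alpha.\tag{6}$$
The integral over a slice is
$$\langle F\rangle(\tau)=\int_\Sigma F(\tau-\chi(\theta),\theta)\,d\theta.$$
Thus $\iint F\,dt\,d\theta=\int\langle F\rangle\,d\tau$ and $\langle F\rangle'=\langle\partial_tF\rangle$.

From now on we work in $\{\tau>T\}$, increasing $T$ when necessary. Set $\omega=\tau^{-\sigma}$. Then $\omega$ is integrable, $\tau\omega\to0$, $\tau^{-3/2}\le\omega$, and $\omega/\tau=o(\tau^{-2-\delta})$.

### 3.3 Flattening the boundary

The map $x=(y',y_N+g(y'))$ has Jacobian $1$. Write $u(x)=|y|^{-\gamma}v(t,\theta)$. Then
$$\big(|\nabla u|^p-(H|x|^{-p}+\lambda)|u|^p\big)\,dx=\big(L(Dv)-W|v|^p\big)\,dt\,d\theta,$$
where
$$L(X)=|MX|^p,\qquad MX=X-X_N(\nabla g,0),\qquad W=H\frac{|y|^p}{|x|^p}+\lambda|y|^p.$$
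By (3), $|\nabla g(y')|+|g(y')|/|y|\le C\omega$. Hence $W=H+O(\omega)>0$, and $\mathbf a_M(X):=\frac1p\nabla_XL=M^{\mathsf T}\mathbf a(MX)$ satisfies
$$|\mathbf a_M(X)-\mathbf a(X)|\le C\omega|X|^{p-1}.\tag{7}$$
Put $P=L(\xi)-|\xi|^p-(W-H)\phi^p$. Then $P=O(\omega)$, and $\langle P\rangle=\langle L(\xi)-W\phi^p\rangle$ by (2).

**Lemma 6.** *There is a Lipschitz function $E(\tau)=O(\omega)$ such that $\frac p2\langle P\rangle=V+E'+O(\omega^2)$.*

*Proof.* Consider the Rellich field
$$\mathbf T=p\,\partial_NU\,\mathbf a(\nabla U)-\big(|\nabla U|^p-H|y|^{-p}U^p\big)e_N.$$
It is continuous on $\overline{\mathbb R^N_+}\setminus\{0\}$ and is $O(|y|^{-N})$. The equation for $U$ gives
$$\operatorname{div}\mathbf T=-pHy_N|y|^{-p-2}U^p.$$
In the degenerate case this holds off the $y_N$-axis, and hence weakly across it, because the axis has codimension at least two. On $\{y_N=0\}$ we have $\mathbf T\cdot e_N=(p-1)|\phi'(\pi/2)|^p|y|^{-N}$.

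Expanding $P$ to first order in $g$ gives
$$\begin{aligned}P&=|y|^N\Big(-p\,\partial_NU\,\mathbf a(\nabla U)\cdot(\nabla g,0)+pH\,g\,y_N|y|^{-p-2}U^p\Big)+O(\omega^2)\\&=-|y|^N\operatorname{div}(g\mathbf T)+O(\omega^2).\end{aligned}$$
Let $f\in C_c^\infty(T,\infty)$. Since $\tau=t$ on $\{y_N=0\}$, the divergence theorem gives
$$-\int_{\mathbb R^N_+}f(\tau)\operatorname{div}(g\mathbf T)\,dy=\frac2p\int fV\,d\tau+\int f'\,\big\langle|y|^{N-1}g\,\mathbf T\cdot\nu\big\rangle\,d\tau .$$
So the identity holds in distributions with $E=-\frac p2\langle|y|^{N-1}g\,\mathbf T\cdot\nu\rangle=O(\omega)$. It also shows that $E'$ is bounded. ∎

### 3.4 Two dual inequalities

For $b\in\mathbb R^N$ and $s\in\mathbb R$, put $\zeta=s\phi\nu$ and
$$S=|b-\zeta|^2\big(|\xi+b|+|\xi+\zeta|\big)^{p-2},\qquad\Lambda=\phi\,\mathcal A\nu\cdot b,\qquad\Phi=\phi\big(\mathbf a_M(\xi+b)-\mathbf a(\xi)\big)\cdot\nu.$$

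**Lemma 7.** *Given $K$, there are $c,C,T>0$ such that the following hold a.e. in $\{\tau>T\}$, for all $b$ and all $|s|\le K/\tau$:*
$$|b|\le C(\rho/\tau+\tau S),\tag{8}$$
$$|\Phi-\Lambda|\le C(\omega\rho+\tau^{1/2}S),\tag{9}$$
$$L(\xi+b)-p\,\mathbf a(\xi)\cdot b\ \ge\ L(\xi)+ps\Lambda-\tfrac p2\alpha s^2+cS-C\omega\rho/\tau,\tag{10}$$
$$(p-1)L(\xi+b)-p\,\mathbf a_M(\xi+b)\cdot\xi\ \ge\ -L(\xi)+ps\Phi-\tfrac p2\alpha s^2+cS-C\omega/\tau.\tag{11}$$

*Proof.* Let $R=|b|^2(|\xi|+|b|)^{p-2}$. If $|b|\le2|\zeta|$, then $R\le C\tau^{-2}$. Otherwise $|b-\zeta|\simeq|b|$ and $|\xi+b|+|\xi+\zeta|\simeq|\xi|+|b|$. In both cases
$$R\le C(S+\tau^{-2}).\tag{12}$$

*Proof of (8).* For $p\ge2$ we have $|b|\le(\rho R)^{1/2}$. For $p<2$ we have $|\xi|\simeq1$, and so $|b|\le C(R^{1/2}+R)$. Thus $|b|\le C(\rho/\tau+\tau R)$, and (12) gives (8).

*Proof of (9).* By (7), replacing $\mathbf a_M$ by $\mathbf a$ in $\Phi$ costs at most $C\omega(1+R)$. It remains to bound
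$$d=|\mathbf a(\xi+b)-\mathbf a(\xi)-\mathcal Ab|.$$

- If $p=2$, then $d=0$.
- If $p\ne N$, then $d\le CR$. This follows from Taylor's formula when $|b|\le|\xi|/2$, and from $d\le C(|b|+|b|^{p-1})\le C|b|^p$ otherwise.
- If $p=N\ge3$, then $d\le C|b|^2(|\xi|+|b|)^{p-3}$. When $|\xi|+|b|\ge\tau^{-1/2}$, this is at most $C\tau^{1/2}R$. Otherwise $\rho\ge\tau^{1/2}$, and $d\le C\tau^{-1}\le C\tau^{-3/2}\rho$.

Now (9) follows from (12).

*Proof of (10) and (11).* For $|X|\le C/\tau$, the same Taylor bounds and (7) give
$$\mathbf a_M(\xi+X)=\mathbf a(\xi)+\mathcal AX+O(\omega).$$
By (6), $\mathcal A\zeta\cdot\zeta=\alpha s^2$. Integrating along a segment therefore gives
$$L(\xi+\zeta)=L(\xi)+p\,\mathbf a(\xi)\cdot\zeta+\tfrac p2\alpha s^2+O(\omega/\tau).$$
The standard strict convexity inequality for $|\cdot|^p$, applied to $MX$ and $MY$, reads
$$L(X)-L(Y)-p\,\mathbf a_M(Y)\cdot(X-Y)\ge c|X-Y|^2(|X|+|Y|)^{p-2}.$$

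Take $X=\xi+b$ and $Y=\xi+\zeta$, and insert the two expansions. This gives (10) with an extra error $C\omega|b|$. That error is absorbed using (8) and $\tau\omega\to0$.

Take instead $X=\xi+\zeta$ and $Y=\xi+b$. Using $\mathbf a_M(Y)\cdot Y=L(Y)$ and the expansion of $L(\xi+\zeta)$ gives (11). ∎

## 4. From the ODE to the domain

**Proposition 8.** *Let $\Omega\subset\Omega_g$ near $0$. Suppose $V-t^{-2-\delta}$ has a supersolution $\bar z$ with $w=\bar z'/\bar z=O(1/t)$. Then $\lambda^*>-\infty$. If $\bar z\in L^2$, then $\mu_{\lambda^*}$ is attained.*

*Proof.* We use Lemma 7 with $s=\frac2p(w+E)$. By Lemma 6,
$$\tfrac p2\big(\langle P\rangle-s'-\tfrac p2s^2\big)=V-w'-w^2+O(\omega/\tau)\ge\tfrac12\tau^{-2-\delta}.\tag{13}$$
All constants below, including $T$, are independent of the functions $u$ and $u_n$.

**Step 1: an inequality on slices.** Let $0\le u\in W_0^{1,p}(\Omega)$, extended by zero, and let $v$ be as in §3.3. Put $h=v/\phi$. Put $b=\phi\nabla h/h$ where $h>0$, and $b=0$ elsewhere. Then $Dv=h(\xi+b)$ a.e. Define
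$$Z=\langle\alpha h^p\rangle,\quad\mathcal S=\langle h^pS\rangle,\quad I=\langle h^p|b|\rangle,\quad F=\langle h^p\Phi\rangle,\quad Q=\langle L(Dv)-Wv^p\rangle.$$
By (6), $Z'=p\langle h^p\Lambda\rangle$.

The function $v$ vanishes on the lateral boundary of the cylinder. The boundary Hardy inequality on $\Sigma$ therefore gives, for a.e. $\tau$,
$$\langle h^p(1+|b|^p)\rangle\le C\langle|Dv|^p+v^p\rangle.\tag{14}$$
The right side is integrable on $(T,\infty)$. Up to a constant, it dominates $Z$, $|Z'|$, $\mathcal S$, $I$, $|F|$ and $|Q|$.

Apply (5) to $h^p$ on a slice. This gives $\langle\rho|h^p-Z|\rangle\le CI$. Then (8) gives $I\le C(Z+I)/\tau+C\tau\mathcal S$. For large $T$ we conclude that
$$\langle\rho|h^p-Z|\rangle\le C(Z/\tau+\tau\mathcal S),\qquad\langle\rho h^p\rangle\le C(Z+\tau\mathcal S).\tag{15}$$

Test (4) with $f(\tau)h^p\phi$, where $f\in C_c^\infty(T,\infty)$, and use (6). We obtain
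$$\gamma_0Z'=\big\langle h^p\big(|\xi|^p-H\phi^p+p\,\mathbf a(\xi)\cdot b\big)\big\rangle.$$
This is immediate for compactly supported Lipschitz $u$. It extends to all $u$ by density, since $u\mapsto(h,\phi\nabla h)$ is linear and, by (14), bounded into $L^p$.

Subtract this identity from $Q$ and apply (10):
$$Q-\gamma_0Z'\ge\langle h^pP\rangle+sZ'-\tfrac p2s^2Z+c\mathcal S-C\tfrac\omega\tau\langle\rho h^p\rangle.$$
By (15), $\langle h^pP\rangle\ge\langle P\rangle Z-C\omega(Z/\tau+\tau\mathcal S)$. Thus all the errors are $O(\omega/\tau)Z+o(1)\mathcal S$. They are absorbed by (13) and by $c\mathcal S$, and we get
$$Q\ge\big((\gamma_0+s)Z\big)'+c\mathcal S\qquad\text{for }\tau>T.\tag{16}$$

**Step 2: $\lambda^*$ is finite.** Take $\lambda=0$ in $W$. Let $\psi(\tau)$ be smooth, with $0\le\psi\le1$, equal to $1$ for $\tau\le T$ and to $0$ for $\tau\ge T+1$. Regard it as a function on $\Omega$, equal to $1$ outside $\{\tau>T\}$. For compactly supported Lipschitz $u\ge0$, (16) gives
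$$\int(1-\psi^p)Q\,d\tau\ge-C\int_T^{T+1}\psi^{p-1}Z\,d\tau.$$
Since $Z\le C\langle vh^{p-1}\rangle$, Young's inequality and (14) give
$$C\psi^{p-1}Z\le\psi^p\langle L(Dv)\rangle+C'\langle v^p\rangle.$$
As $\psi$ vanishes near the origin, it follows that
$$\mathcal E(u)=\int_\Omega\psi^p\big(|\nabla u|^p-H|x|^{-p}u^p\big)\,dx+\int(1-\psi^p)Q\,d\tau\ge-C\|u\|_p^p.$$
By density and $\mathcal E(u)=\mathcal E(|u|)$, we conclude that $\lambda^*>-\infty$.

**Step 3: attainment.** Assume $\bar z\in L^2$, and now take $\lambda=\lambda^*+1$ in $W$. Let $\lambda_n\downarrow\lambda^*$ with $\lambda^*<\lambda_n\le\lambda$. Let $u=u_n\ge0$ be a minimizer for $\mu_{\lambda_n}$ with $\|u_n\|_p=1$. Then
$$-\Delta_pu\le(H|x|^{-p}+\lambda)u^{p-1}\quad\text{in }\Omega.$$

Test this inequality with $f(\tau)u$, where $0\le f\in C_c^\infty(T,\infty)$. Since $\langle v\,\mathbf a_M(Dv)\cdot\nu\rangle=F+\gamma_0Z$, we get $(F+\gamma_0Z)'\ge Q$ in distributions. By (16), $(F-sZ)'\ge c\mathcal S$. The function $F-sZ$ is integrable on $(T,\infty)$, so
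$$F\le sZ-cY\quad\text{a.e.},\qquad\text{where }Y(\tau)=\int_\tau^\infty\mathcal S.\tag{17}$$

Combining $Z'=p\langle h^p\Lambda\rangle$ with (9), (15) and (17) gives
$$Z'\le(2w+C\omega)Z-cY+C_1\tau^{1/2}\mathcal S.$$
Put $\tilde Z=Z+C_1\tau^{1/2}Y$. Since $\tau^{1/2}(|w|+\omega)\to0$, for large $T$ we have
$$\tilde Z'\le(2w+C\omega)Z-\big(c-\tfrac12C_1\tau^{-1/2}\big)Y\le(2w+C\omega)\tilde Z.$$
Because $\omega$ is integrable, this yields
$$\tilde Z(\tau)\le C\bar z(\tau)^2\int_T^{T+1}\tilde Z\qquad\text{for }\tau\ge T+1.$$

By (17) and (14), the last integral is at most $C\int_T^{T+1}\langle|Dv|^p+v^p\rangle$. Caccioppoli's inequality, with a cutoff vanishing near $0$, bounds this by $C\|u_n\|_p^p=C$. Finally, by (15),
$$\int_{T+1}^\infty\langle v^p\rangle\le C\int_{T+1}^\infty(Z+\tau\mathcal S)=C\Big((T+1)Y(T+1)+\int_{T+1}^\infty(Z+Y)\Big)\le C'.$$
So $\mathcal N(u_n)$ is bounded, and Lemma 4 gives a minimizer for $\mu_{\lambda^*}$. ∎

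## 5. From the domain to the ODE

**Proposition 9.** *Let $\Omega\supset\Omega_g$ near $0$, and let $\Theta_g$ be bounded. If $\lambda^*>-\infty$, then $V+t^{-2-\delta}$ has a supersolution. If $\mu_{\lambda^*}$ is attained, it has a supersolution in $L^2$.*

*Proof.* Take $\lambda=\lambda^*$. We use the Allegretto–Piepenbrink theorem for the $p$-Laplacian [PT, §2]: if $q\in L^\infty_{\rm loc}(\Omega)$ and $\int(|\nabla u|^p-q|u|^p)\ge0$ on $C_c^\infty(\Omega)$, then $-\Delta_pu=qu^{p-1}$ has a positive $C^1$ solution in $\Omega$.

Let $u$ be such a solution for $q=H|x|^{-p}+\lambda^*$. If $\mu_{\lambda^*}$ is attained, choose $u$ to be a nonnegative minimizer, which is positive by Harnack's inequality. Define $v$, $h=v/\phi$ and $b=\phi\nabla\log h$ as before.

**Step 1: a Riccati inequality.** Let $X=Dv/v$, so that $\phi X=\xi+b$. Test the equation with $\psi^pv^{1-p}$, where $\psi\ge0$ is Lipschitz with compact support in the open half-cylinder. This gives
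$$\iint\Big(p\psi^{p-1}\mathbf a_M(X)\cdot D\psi-(p-1)\psi^pL(X)-W\psi^p\Big)=0.\tag{18}$$
Since $W>0$, Hölder's inequality gives $\|\psi X\|_p\le C\|D\psi\|_p$.

Take $\psi=f(\tau)(\phi-\varepsilon)_+$ with $0\le f\in C_c^\infty(T,\infty)$, and let $\varepsilon\to0$. Monotone convergence shows that
$$\int_\tau^{\tau+1}\langle|b|^p\rangle\le C\quad\text{uniformly for large }\tau.\tag{19}$$
Dominated convergence then shows that (18) holds for $\psi=f(\tau)\phi$. With $J=\langle\Phi\rangle$ and (6), it reads
$$\int(f^p)'(J+\gamma_0)\,d\tau=\int f^p\big\langle(p-1)L(\xi+b)-p\,\mathbf a_M(\xi+b)\cdot\xi+W\phi^p\big\rangle\,d\tau.$$
Let $f^p$ approximate indicator functions of intervals. We see that $J$ has a locally absolutely continuous representative, and that $-J'$ equals the bracket on the right. By (11),
$$J'\le\langle P\rangle-psJ+\tfrac p2s^2-c\langle S\rangle+C\omega/\tau.$$
Put $w=\frac p2J-E$ and $s=2k/p$. By Lemma 6, for any function $k=O(1/\tau)$ and a.e. large $\tau$,
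$$w'\le V-2kw+k^2-c\langle S\rangle+C\omega/\tau.\tag{20}$$

**Step 2: the supersolution.** Let $\bar w=w+\int_\tau^\infty V$. By hypothesis $\bar w-w=O(1/\tau)$. Choosing $k=\pm1/\tau$ in (20) gives $\bar w'\le C\tau^{-2}\mp2\bar w/\tau$, that is,
$$(\tau^2\bar w)'\le C,\qquad(\tau^{-2}\bar w)'\le C\tau^{-4}.$$
The first inequality gives $\bar w\le C/\tau$. By (19), $\bar w$ is bounded along some sequence tending to infinity. Integrating the second inequality up to the points of this sequence gives $\bar w\ge-C/\tau$.

Hence $w=O(1/\tau)$, and we may take $k=w$ in (20). For large $\tau$,
$$w'+w^2+c\langle S\rangle\le V+\tau^{-2-\delta}.\tag{21}$$
So $\bar z=\exp\int_T^\tau w$ is a supersolution for $V+t^{-2-\delta}$.

**Step 3: a lower bound for $v$.** By (21), $c\langle S\rangle\le\tau^{-2}-\bar w'$. Since $\bar w=O(1/\tau)$, an integration by parts gives
$$\int_T^\infty\tau^{1/2}\langle S\rangle\,d\tau<\infty.$$
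Let $\Gamma=\langle\alpha\log h\rangle$. It is finite for a.e. $\tau$ by (5) and (19). By (6) and (19), it is locally absolutely continuous with $\Gamma'=\langle\Lambda\rangle$.

By (9), $\Gamma'-J$ is integrable at infinity. So is $pJ-2w=2E$. Therefore $p\Gamma\ge2\log\bar z-C$. Since $\alpha\log\phi$ is integrable, Jensen's inequality for the probability measure $\alpha\,d\theta$ gives
$$\bar z^2\le Ce^{p\Gamma}\le C\exp\langle\alpha\log v^p\rangle\le C\langle v^p\rangle.$$
If $u$ is a minimizer, then $\mathcal N(u)<\infty$ and the right side is integrable. Hence $\bar z\in L^2$. ∎

## 6. Proofs of the main results

**Proof of Theorem 1.** Suppose $\Theta_g$ is bounded. In case (a), Lemma 5(ii) and Proposition 8 give
$$\operatorname{type}\Omega\ge\operatorname{type}(V-t^{-2-\delta}).$$
In case (b), Proposition 9 and Lemma 5(i) give
$$\operatorname{type}\Omega\le\operatorname{type}(V+t^{-2-\delta}).$$
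If $\Theta_g\to\ell$, Lemma 5(iii) gives the remaining assertions. ∎

**Proof of Corollary 2.** The function defining $G_\ell$ is admissible with $\sigma=2$. It has $V_g=\ell/t^2$ and $\Theta_g=\ell$. The Euler equation $z''=\ell t^{-2}z$ has type I for $\ell<-\frac14$ and type III for $\ell>\frac34$.

At $\ell=-\frac14$ its solutions are spanned by $t^{1/2}$ and $t^{1/2}\log t$. At $\ell=\frac34$ they are spanned by $t^{-1/2}$ and $t^{3/2}$. Both endpoints therefore have type II. Now apply Theorem 1(a) to the outer comparison domain and Theorem 1(b) to the inner one.

The statement about $C^{1,\varepsilon}$ domains follows from $r^{1+\varepsilon}=o(r/\log^2r)$. ∎

**Proof of Theorem 3.** Here $H=1$ and $\gamma=0$. Let $\psi(t)=Kt^{-1}\sin t$, with $K$ large. Suppose that near $0$
$$\Omega=\{e^{-t}(\cos\theta,\sin\theta):\ \psi(t)<\theta<\psi(t)+\pi\}.$$
Near $0$ the boundary is symmetric under $x\mapsto-x$ and has slope $O(1/t)$. It is therefore the graph of an odd $C^1$ function satisfying (3) with $\sigma=1$.

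For $u\in H_0^1(\Omega)$ supported near $0$, let $v(t,\varphi)$ be its value at radius $e^{-t}$ and angle $\psi(t)+\varphi$, where $0<\varphi<\pi$. Then
$$\mathcal E(u)=\iint\big(F^2+v_\varphi^2-v^2\big)\,dt\,d\varphi,\qquad F=v_t-\psi'v_\varphi.$$
Let $e_j$ be the part of this integral over $t\in I_j=[2\pi j,2\pi(j+1)]$. Decompose $v=z(t)\sin\varphi+v^\perp$, orthogonally in $\varphi$. With $L^2$ norms over $I_j\times(0,\pi)$,
$$\|F\|^2+\|v^\perp\|^2+\|v_\varphi^\perp\|^2\le Ce_j.$$
We take $j\ge K$, so that $|\psi'|\le1$ on $I_j$. The constants in this estimate and the next ones are absolute.

Consider the identity
$$v_t=F+\psi'(z\cos\varphi+v_\varphi^\perp).$$
Projecting it on $\sin\varphi$ gives $\|z'\|_{L^2(I_j)}^2\le Ce_j$. Next multiply it by $(1-\cos t)\sin2\varphi$ and integrate by parts in $t$. Since $\int_0^\pi\cos\varphi\sin2\varphi\,d\varphi=\frac43$, we get
$$\Big|\int_{I_j}\psi'(1-\cos t)\,z\,dt\Big|\le Ce_j^{1/2}.$$
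On the other hand,
$$\Big|\int_{I_j}\psi'(1-\cos t)\,dt\Big|=K\int_{I_j}\frac{\sin^2t}{t}\,dt\ge\frac K{4j}.$$
The oscillation of $z$ on $I_j$ is at most $Ce_j^{1/2}$. It follows that $\|v\|^2\le C(j/K)^2e_j$. Fix $K$ large and sum over $j$. For $u$ supported sufficiently near $0$ we obtain
$$\mathcal E(u)\ge2\iint t^{-2}v^2\,dt\,d\varphi.\tag{22}$$

Choose smooth radial functions with $\eta_1^2+\eta_2^2=1$, where $\eta_1$ has small support and equals $1$ near $0$. By (22),
$$\mathcal E(u)=\mathcal E(\eta_1u)+\mathcal E(\eta_2u)-\int\big(|\nabla\eta_1|^2+|\nabla\eta_2|^2\big)u^2\ge-C\|u\|_2^2.$$
So $\lambda^*$ is finite.

Let $u_n$ be minimizers for $\lambda_n\downarrow\lambda^*$, with $\|u_n\|_2=1$. Shrink the support of $\eta_1$ so that $|\lambda_n|e^{-2t}\le\frac12t^{-2}$ there. Test the equation for $u_n$ with $f^2u_n$, where $f=\eta_1\min(t,k)$. Since $\mu_{\lambda_n}\le1$,
$$\mathcal E(fu_n)\le\int\big(|\nabla f|^2+|\lambda_n|f^2\big)u_n^2\,dx.$$
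Together with (22), this gives
$$\frac32\iint_{t<k}\eta_1^2v_n^2\le\iint_{t<k}\eta_1^2v_n^2+C,$$
with $C$ independent of $n$ and $k$. Letting $k\to\infty$ shows that $\mathcal N(u_n)$ is bounded. By Lemma 4, $\Omega$ has type III. ∎

## References

[AH] W. Allegretto, Y. X. Huang, *A Picone's identity for the p-Laplacian and applications*, Nonlinear Anal. 32 (1998).

[BFT] G. Barbatis, S. Filippas, A. Tertikas, *Sharp Hardy and Hardy–Sobolev inequalities with point singularities on the boundary*, arXiv:1701.06336.

[BM] H. Brezis, M. Marcus, *Hardy's inequalities revisited*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 25 (1997), 217–237.

[DPD] U. Das, Y. Pinchover, B. Devyver, *On existence of minimizers for weighted $L^p$-Hardy inequalities on $C^{1,\gamma}$-domains with compact boundary*, arXiv:2303.03527.

[EKK] T. Ekholm, H. Kovařík, D. Krejčiřík, *A Hardy inequality in twisted waveguides*, arXiv:math-ph/0512050.

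[F1] M. M. Fall, *On the Hardy–Poincaré inequality with boundary singularities*, arXiv:1008.4785.

[F2] M. M. Fall, *A note on Hardy's inequalities with boundary singularities*, arXiv:1009.3158.

[FMa] M. M. Fall, F. Mahmoudi, *Weighted Hardy inequality with higher dimensional singularity on the boundary*, arXiv:1202.0033.

[FM1] M. M. Fall, R. Musina, *Hardy–Poincaré inequalities with boundary singularities*, arXiv:1005.3400.

[FM2] M. M. Fall, R. Musina, *Sharp nonexistence results for a linear elliptic inequality involving Hardy and Leray potentials*, J. Inequal. Appl. 2011, Article ID 917201.

[Hi] E. Hille, *Non-oscillation theorems*, Trans. Amer. Math. Soc. 64 (1948).

[LP] P. D. Lamberti, Y. Pinchover, *$L^p$ Hardy inequality on $C^{1,\gamma}$ domains*, arXiv:1611.00563.

[Na] A. I. Nazarov, *Dirichlet and Neumann problems to critical Emden–Fowler type equations*, J. Global Optim. 40 (2008), 289–303.

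[PT] Y. Pinchover, K. Tintarev, *Ground state alternative for p-Laplacian with potential term*, arXiv:math/0511039.

[To] P. Tolksdorf, *Regularity for a more general class of quasilinear elliptic equations*, J. Differential Equations 51 (1984).

[Va] J. L. Vázquez, *A strong maximum principle for some quasilinear elliptic equations*, Appl. Math. Optim. 12 (1984).
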